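\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\bR{\mathbb{R}}
\newcommand\frL{\mathfrak{L}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[A short proof of the parabolic $W^{2,\gamma}$-estimate]
{A short proof of the $W^{2,\gamma}$-estimate for parabolic
operators with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krylov's estimate of $\int|D^{2}u|^{\gamma}$,
$\gamma>0$ small, for nondivergence parabolic operators with measurable
coefficients. One application of the area formula gives an inequality
for a distribution function, and one integration finishes the argument.
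No covering lemma, barrier, envelope, or iteration is needed.
The area formula also yields a direct proof of Krylov's
$L_{p}$-estimates for resolvents.
\end{abstract}

\maketitle

We write $z=(t,x)$ for points of $\bR^{n}=\bR\times\bR^{d}$, where
$d\geq1$ and $n=d+1$, and we study operators
\begin{equation}\label{L}
L=L_{0}+b^{i}(z)D_{i}-c(z),\qquad
L_{0}=\partial_{t}+a^{ij}(z)D_{ij},
\end{equation}
with measurable coefficients and symmetric $a=(a^{ij})$.
Repeated indices are summed, and $Du$ and $D^{2}u$ are the gradient and
the Hessian of $u$ in $x$.

Krylov \cite{Kr12} proved two kinds of estimates for such operators.
The first one, which is our main subject, bounds
$\int|D^{2}u|^{\gamma}$ for a small $\gamma>0$ in terms of the boundary
values of $u$ and the $L_{d+1}$-norm of $Lu$
(see Theorem \ref{main} below). Its elliptic prototype is due to
Lin \cite{Lin}. The proof in \cite{Kr12} rests on an estimate of
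Krylov--Safonov type, and the versions for viscosity solutions in
\cite{Ca} and \cite{LW} rest on barriers and covering arguments.

The simplest earlier proofs known to us are those of Mooney \cite{Mo} in
the elliptic case and Sen \cite{Se} in the parabolic case. They avoid
coverings by comparing two successive openings of paraboloids. One forms
the envelope of the paraboloids of a given opening lying below $u$, and
slides steeper paraboloids tangent to this envelope. One then shows that
the resulting contact points are new, bounds the measure of the vertices
from below, and iterates. Nascimento and Teixeira \cite{NT} keep this
geometric scheme in the elliptic case, but they retain the exact Jacobian
and integrate over all openings, which gives the sharp exponent in the
plane. Kim and Lee \cite{KL} adapt the scheme to degenerate equations and
strong solutions, and conclude by absorbing a weighted sum.

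We dispense with the comparison of two openings, and hence with the
envelope and the lemmas about it. We apply the area formula to
\emph{all} vertices in the cylinder, and use that for opening $k$ the
Jacobian is $1+O(h/k)$, where $h$ is essentially the pointwise size of the
negative part of the Hessian. The term $1$ cancels against the volume of
the cylinder. What is left is inequality \eqref{tail} for the
distribution of $h$, which needs only to be integrated.

The remaining ingredients are known. The map from contact points to
vertices is that of Savin \cite{Sa} and Y.~Wang \cite{YW}, a variant of
the map in Tso \cite{Ts}. Lemma \ref{touch} is a parabolic relative of
\v Sver\'ak's inequality \cite{Sv} for the determinant restricted to
positive matrices. Integration over the openings appears in \cite{NT},
and the final absorption is the one familiar from Gehring's lemma
\cite{Ge}. The papers above also contain results that we do not address,
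such as weak Harnack inequalities and good values of $\gamma$. The
auxiliary estimates of \cite{Kr12} in terms of the value of $u$ at one
point, and their probabilistic forms, are neither used nor reproved.

The second kind of estimate in \cite{Kr12} concerns the resolvent of $L$
when $b$ is unbounded. We prove it in Section \ref{sec2}, which is
independent of Section \ref{sec1}.

In both sections we use the area formula in the following form
(see \cite[Chapter 3]{EG}): if $\Phi$ is a smooth map from an open subset
of $\bR^{n}$ to $\bR^{n}$ and $E$ is a Borel part of this subset, then
\begin{equation}\label{area}
|\Phi(E)|\leq\int_{E}|\det\Phi'|\,dz.
\end{equation}

\section{Estimates of second-order derivatives}\label{sec1}

Given $\delta\in(0,1)$ and $K\geq0$, we write $L\in\frL_{\delta,K}$ if
$$
\delta I\leq a\leq\delta^{-1}I,\qquad c\geq0,\qquad |b|+c\leq K.
$$
Let $B_{r}=\{x:|x|<r\}$, $C_{\rho,r}=(0,\rho)\times B_{r}$,
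$C_{1}=C_{1,1}$, and
$$
\partial'C_{1}=([0,1]\times\partial B_{1})\cup(\{1\}\times B_{1}).
$$
The space $W^{1,2}_{p}$ consists of the functions $u$ with
$u,\partial_{t}u,Du,D^{2}u\in L_{p}$. Here is the main theorem.

\begin{theorem}\label{main}
One can find $\gamma=\gamma(d,\delta)\in(0,1)$ and $N=N(d,\delta,K)$
such that
\begin{equation}\label{goal}
\int_{C_{1}}\big(|D^{2}u|+|\partial_{t}u|+|Du|\big)^{\gamma}\,dz
\leq N\sup_{\partial'C_{1}}|u|^{\gamma}
+N\|Lu\|_{L_{d+1}(C_{1})}^{\gamma}
\end{equation}
whenever $L\in\frL_{\delta,K}$ and
$u\in W^{1,2}_{d+1,loc}(C_{1})\cap C(\bar C_{1})$.
\end{theorem}

This contains Theorems 1.9 and 2.3 of \cite{Kr12}. It also contains
Theorem 1.1 there: apply \eqref{goal} in $(1,2)\times B_{1}$, whose
parabolic boundary is part of that of $C_{2,1}$.

Besides \eqref{area}, we quote only the parabolic Aleksandrov estimate
(see \cite{Kr76}, \cite{Ts}, or \cite[Theorem 7.1]{Li}). It says that,
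for $L$ and $u$ as in the theorem,
\begin{equation}\label{ABP}
\sup_{C_{1}}|u|\leq N(d,\delta,K)
\big(\sup_{\partial'C_{1}}|u|+\|Lu\|_{L_{n}(C_{1})}\big).
\end{equation}
Its only role is to replace $\sup_{C_{1}}|u|$ with
$\sup_{\partial'C_{1}}|u|$ at the very end.

For $u$ smooth in a neighborhood of $\bar C_{1}$, introduce the
block-diagonal $n\times n$ matrix
$$
H=\diag(\partial_{t}u,D^{2}u),
$$
and let $h=h(z)$ be the least number $h\geq1$ such that at the point $z$
$$
H\geq-hI,\qquad |Du|^{2}\leq4h.
$$
The function $h$ is continuous and bounded in $C_{1}$. Its level sets are
regarded as subsets of $C_{1}$. The following lemma involves no equation.

\begin{lemma}\label{touch}
If $u$ is smooth in a neighborhood of $\bar C_{1}$ and $|u|\leq1$ in
$C_{1}$, then for every $k\geq1$
\begin{equation}\label{vol}
|C_{1}|\leq\int_{\{h\leq k\}}\det(I+H/k)\,dz+N(d)k^{-1/2}.
\end{equation}
\end{lemma}

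\begin{proof}
The set
$$
V=\{(s,y):1/k<s<1-1/k,\ |y|<1-2k^{-1/2}\}
$$
satisfies $|C_{1}\setminus V|\leq N(d)k^{-1/2}$, even if it is empty.
For $(s,y)\in V$ put
$$
\phi(t,x)=u(t,x)/k+|x-y|^{2}/2+t-s.
$$
The continuous function $\min_{\bar B_{1}}\phi(t,\cdot)$ is negative at
$t=0$ and positive at $t=1$. Let $t\in(0,1)$ be its largest zero and let
$x$ be a corresponding minimum point. From $\phi(t,x)\leq\phi(t,y)$ we
get $|x-y|\leq2k^{-1/2}$, so $x\in B_{1}$. Hence at $(t,x)$
$$
\phi=0,\qquad D\phi=0,\qquad D^{2}\phi\geq0,\qquad\partial_{t}\phi\geq0.
$$
In particular, $H\geq-kI$ and $|Du|=k|x-y|\leq2k^{1/2}$, that is,
$h(t,x)\leq k$. Moreover, $(s,y)=\Phi(t,x)$, where $\Phi=(S,Y)$ is
defined by
$$
Y=x+Du/k,\qquad S=t+u/k+|Y-x|^{2}/2.
$$
Thus $V\subset\Phi(\{h\leq k\})$. Since
$$
dS=(1+\partial_{t}u/k)\,dt+(Y-x)\cdot dY,
$$
a row operation gives
$$
\det\Phi'=(1+\partial_{t}u/k)\det(I+D^{2}u/k)=\det(I+H/k).
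$$
This is nonnegative on $\{h\leq k\}$, and \eqref{vol} follows from
\eqref{area}.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose first that $u$ is smooth in a neighborhood of $\bar C_{1}$,
$|u|\leq1$ in $C_{1}$, and $\|(Lu)_{+}\|_{L_{n}(C_{1})}\leq1$. Set
$f=(Lu)_{+}+K^{2}$ and $A=\diag(1,a)$. We have $H+hI\geq0$,
$A\geq\delta I$, and $|b^{i}D_{i}u|+|cu|\leq2K\sqrt h\leq K^{2}+h$.
Therefore
$$
\delta\tr(H+hI)\leq\tr\big(A(H+hI)\big)=L_{0}u+h\tr A
\leq f+(1+n/\delta)h,
$$
and the operator norm of $H$ satisfies
\begin{equation}\label{H}
\|H\|\leq N_{0}(h+f),\qquad N_{0}=N_{0}(d,\delta).
\end{equation}
Let $k\geq1$. Since $(1+\xi)^{n}\leq1+2^{n}(\xi+\xi^{n})$ for $\xi\geq0$,
on the set $\{h\leq k\}$ we obtain
$$
\det(I+H/k)\leq\Big(1+N_{0}\frac{h+f}{k}\Big)^{n}
\leq1+N_{1}\frac{h+f+f^{n}}{k},
$$
where $N_{1}=N_{1}(d,\delta)\geq1$. Insert this in \eqref{vol} and
subtract $|\{h\leq k\}|$ from both sides. The result is
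\begin{equation}\label{tail}
|\{h>k\}|\leq\frac{N_{1}}{k}\int_{\{h\leq k\}}h\,dz+N_{2}k^{-1/2},
\qquad N_{2}=N_{2}(d,\delta,K).
\end{equation}

Now take $\gamma=1/(4N_{1})$, multiply \eqref{tail} by
$\gamma k^{\gamma-1}$, and integrate over $k\in(1,\infty)$. By Fubini's
theorem
$$
\int_{C_{1}}(h^{\gamma}-1)\,dz
\leq\frac{\gamma N_{1}}{1-\gamma}\int_{C_{1}}h^{\gamma}\,dz
+\frac{\gamma N_{2}}{1/2-\gamma}
\leq\frac13\int_{C_{1}}h^{\gamma}\,dz+N_{2}.
$$
The integrals are finite because $h$ is bounded. Hence
$\int_{C_{1}}h^{\gamma}\,dz\leq N$. By \eqref{H}, the inequality
$|Du|\leq2h$, and homogeneity, it follows that for every smooth $u$
\begin{equation}\label{onesided}
\int_{C_{1}}\big(|D^{2}u|+|\partial_{t}u|+|Du|\big)^{\gamma}\,dz
\leq N\big(\sup_{C_{1}}|u|+\|(Lu)_{+}\|_{L_{n}(C_{1})}\big)^{\gamma}.
\end{equation}

It remains to remove the smoothness assumption. As the coefficients of
$L$ are bounded, mollification extends \eqref{onesided} to functions that
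are continuous and of class $W^{1,2}_{n}$ in a neighborhood of
$\bar C_{1}$. For $u$ as in the theorem and $\varepsilon\in(0,1)$,
$$
u\big(1/2+\varepsilon^{2}(t-1/2),\varepsilon x\big)
$$
is such a function. The rescaled operator has coefficients $a$,
$\varepsilon b$, $\varepsilon^{2}c$, taken at the same point as $u$, so it
belongs to $\frL_{\delta,K}$. Changing variables and letting
$\varepsilon\uparrow1$, we get \eqref{onesided} for $u$ by monotone
convergence. Finally, \eqref{ABP} turns \eqref{onesided} into
\eqref{goal}.\qed

\medskip

Lin's estimate (Theorems 1.8 and 2.2 of \cite{Kr12}) is obtained by
leaving out the time variable.

\begin{theorem}\label{ell}
One can find $\gamma=\gamma(d,\delta)\in(0,1)$ and $N=N(d,\delta,K)$
such that, if the coefficients of $L\in\frL_{\delta,K}$ do not depend on
$t$ and $u\in W^{2}_{d,loc}(B_{1})\cap C(\bar B_{1})$, then
$$
\int_{B_{1}}\big(|D^{2}u|+|Du|\big)^{\gamma}\,dx
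\leq N\sup_{\partial B_{1}}|u|^{\gamma}+N\|Lu\|_{L_{d}(B_{1})}^{\gamma}.
$$
\end{theorem}

\begin{proof}
Replace $n$, $C_{1}$, $H$, $A$, $\Phi$ with $d$, $B_{1}$, $D^{2}u$, $a$,
$x+Du/k$. If $|y|<1-2k^{-1/2}$, a minimum point of $u/k+|x-y|^{2}/2$ over
$\bar B_{1}$ lies in $B_{1}$, belongs to $\{h\leq k\}$, and is sent to $y$
by $\Phi$. This gives \eqref{vol}. The rest of the proof is unchanged,
with the elliptic form of \eqref{ABP} (see \cite[Theorem 9.1]{GT}) at the
last step.
\end{proof}

\section{Estimates of resolvents in $L_{p}$}\label{sec2}

Let $Q\subset\bR^{n}$ be a domain, possibly all of $\bR^{n}$. As in
\cite{Kr12}, a point $(t_{0},x_{0})\in\partial Q$ belongs to $\partial'Q$
if it is the endpoint of a continuous curve $(t,x(t))$,
$t_{0}-\kappa\leq t\leq t_{0}$, $\kappa>0$, that lies in $Q$ for
$t<t_{0}$. In this section $\delta$ and $K$ have the following meaning.

\begin{assumption}\label{ass}
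(i) We have $a\geq\delta I$ with $\delta>0$, $1+\tr a\leq K$, and
$c\geq0$.

(ii) The function $u$ is bounded and continuous in $\bar Q$, belongs to
$W^{1,2}_{n}(G)$ for each bounded open $G\subset Q$, and $u\leq0$ on
$\partial'Q$. Also, $u_{+}(t,x)\to0$ as $t+|x|\to\infty$ in $Q$.
\end{assumption}

The next result is Theorem 4.4 of \cite{Kr12}, where $m$ is called
$\mu_{\theta}(\lambda)$.

\begin{theorem}\label{res}
There are $\theta>0$ and $N$, depending only on $d$ and $\delta$, with
the following property. Let Assumption \ref{ass} hold, and let
$\lambda>0$, $m\geq0$, and $\mu$ satisfy
$$
\|(|b|-m)_{+}\|_{L_{n}(Q)}\leq\theta\lambda^{-1/(2n)},\qquad
\mu\geq K\lambda+m\lambda^{1/2}.
$$
Then for all $p\in[n,\infty)$
$$
\lambda^{n/p}\mu^{1-n/p}\|u_{+}\|_{L_{p}(Q)}
\leq N\|(\mu u-Lu)_{+}\|_{L_{p}(Q)}.
$$
\end{theorem}

The proof in \cite{Kr12} uses special $\lambda$-convex functions,
solvability in Sobolev spaces, and the method of continuity. We keep its
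idea of absorbing the unbounded part of the drift, and replace those tools
with a pointwise bound. Exponentially weighted bounds of this kind go back
to Krylov (see \cite[Chapter 2]{Kr80}). Ours comes from Tso's argument
\cite{Ts} applied to $\ln u$. Put $w(t,x)=e^{-(|t|+|x|)/6}$.

\begin{lemma}\label{point}
Under Assumption \ref{ass}, for every $z_{0}\in Q$
$$
u_{+}^{n}(z_{0})\leq N(d,\delta)\int_{Q\cap\{|Du|\leq u\}}
w(z-z_{0})(Ku-L_{0}u)_{+}^{n}\,dz.
$$
\end{lemma}

\begin{proof}
We may assume that $z_{0}=0$ and $u(0)=1$. The set
$$
F=\{(t,x)\in\bar Q:t\geq0,\ u(t,x)\geq1/10\}
$$
is compact, and its distance to $\partial'Q$ exceeds $3r$ for some $r>0$.

We begin by smoothing $u$ on $F$. If $z\in Q$ is within distance $r$ of
$F$, then $z+C_{r,r}\subset Q$. Indeed, otherwise a segment from $z$ to a
point of this cylinder would leave $Q$ through $\partial'Q$. Since
$F\subset\bar Q$, the bounded open set $G=F+C_{r,r}$ lies in $Q$. Take a
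nonnegative $\eta\in C_{0}^{\infty}(C_{1})$ with unit integral and, for
$j>1/r$, set
$$
u_{j}(z)=\int(uI_{G})(z+\zeta/j)\eta(\zeta)\,d\zeta.
$$
The same averages of $I_{G}$ equal $1$ on $F$ and tend to $I_{G}$ in
$L_{1}$, so $|F\setminus G|=0$. Consequently $u_{j}\to u$ uniformly on
$F$, and $\partial_{t}u_{j}$, $Du_{j}$, $D^{2}u_{j}$ tend in $L_{n}(F)$ to
the corresponding derivatives of $u$. Fix $j$ so large that
$|u_{j}-u|<1/40$ on $F$, and define near $F$
$$
v=\ln u_{j}-\psi,\qquad\text{where}\quad
\psi=\big(t+\sqrt{1+|x|^{2}}\big)/3.
$$

For $(s,y)\in V:=(1,2)\times B_{1/6}$, the function
$\phi=\exp(\psi+y\cdot x-s)$ satisfies $\phi(0)<u_{j}(0)$, and
$\phi\geq1/(8w)$ for $t\geq0$. In the nonempty compact set
$F\cap\{u_{j}\geq\phi\}$ choose a point $z$ with the largest $t$. Then
$u(z)>1/8-1/40=1/10$. Hence, for small $\rho>0$, the cylinder
$z+C_{\rho,\rho}$ lies in $F$, and $u_{j}<\phi$ in it. It follows that at
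$z$ we have $u_{j}=\phi$ and
$$
Dv=y,\qquad x\cdot Dv-v=s,\qquad\partial_{t}v\leq0,\qquad D^{2}v\leq0.
$$
Thus $\Psi=(x\cdot Dv-v,Dv)$ maps
$$
E=F\cap\{\partial_{t}v\leq0,\ D^{2}v\leq0,\ |Dv|\leq1/6,\ 8wu_{j}\geq1\}
$$
onto a set containing $V$.

On $E$ we have $|Du_{j}|\leq u_{j}/2$. Also $L_{0}\psi\leq K/3$, so on $E$
$$
0\leq-L_{0}v=-\frac{L_{0}u_{j}}{u_{j}}
+\frac{aDu_{j}\cdot Du_{j}}{u_{j}^{2}}+L_{0}\psi
\leq\frac{Ku_{j}-L_{0}u_{j}}{u_{j}}\leq8w(Ku_{j}-L_{0}u_{j})_{+}.
$$
Since $d(x\cdot Dv-v)=x\cdot d(Dv)-\partial_{t}v\,dt$, the inequality
between the arithmetic and geometric means gives
$$
|\det\Psi'|=|\partial_{t}v\det D^{2}v|\leq\delta^{-d}(-L_{0}v)^{n}
\quad\text{on }E.
$$
By \eqref{area} and the bound $w\leq1$,
$$
|V|\leq8^{n}\delta^{-d}\int_{F\cap\{|Du_{j}|\leq u_{j}/2\}}
w(Ku_{j}-L_{0}u_{j})_{+}^{n}\,dz.
$$
Let $j\to\infty$ along a subsequence for which $Du_{j}\to Du$ a.e.\ on
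$F$. The integrands converge in $L_{1}(F)$, and almost every point of $F$
with $|Du|>u$ is eventually outside the domain of integration. This
gives the assertion.
\end{proof}

\noindent{\bf Proof of Theorem \ref{res}.}
Passing to $u(t/\lambda,x/\sqrt\lambda)$ replaces $b$, $m$, $c$, $\mu$
with $b/\sqrt\lambda$, $m/\sqrt\lambda$, $c/\lambda$, $\mu/\lambda$ and
reduces the theorem to the case $\lambda=1$. Set
$$
f=(\mu u-Lu)_{+},\qquad\beta=(|b|-m)_{+},\qquad M=\sup_{Q}u_{+}<\infty.
$$
Since $\mu\geq K+m$, on the set $\{|Du|\leq u\}$ we have
$$
Ku-L_{0}u=(\mu u-Lu)+b^{i}D_{i}u-cu-(\mu-K)u\leq f+M\beta.
$$
Insert this in Lemma \ref{point}. Taking the supremum in $z_{0}$, and
separately the integral in $z_{0}$, we find
$$
M+\|u_{+}\|_{L_{n}(Q)}\leq N_{3}\big(\|f\|_{L_{n}(Q)}+\theta M\big),
\qquad N_{3}=N_{3}(d,\delta)\geq1.
$$
With $\theta=1/N_{3}$ this is the desired estimate for $p=n$.

For $p>n$ we use the usual truncation. If $\tau>0$, then $u-\tau$
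satisfies Assumption \ref{ass} and $(\mu-L)(u-\tau)\leq f-\mu\tau$. By the
case just proved,
$$
\int_{Q}(u-\tau)_{+}^{n}\,dz\leq N_{3}^{n}\int_{Q}(f-\mu\tau)_{+}^{n}\,dz.
$$
Multiplying by $\tau^{p-n-1}$ and integrating over $\tau>0$, we arrive at
$$
\int_{Q}u_{+}^{p}\,dz\leq N_{3}^{n}\mu^{n-p}\int_{Q}f^{p}\,dz,
$$
which is the assertion with $N=N_{3}$.\qed

\begin{remark}
The elliptic resolvent estimate \cite[Theorem 5.3]{Kr12} follows in the
same way. There $n$ is replaced with $d$ and $\partial'Q$ with
$\partial Q$, and one assumes $\tr a\leq K$ and
$\|(|b|-m)_{+}\|_{L_{d}}\leq\theta$, the latter being invariant under
dilations. In Lemma \ref{point}, omit $t$, use ordinary mollifications on
the compact set $F\subset Q$, and take $V=B_{1/6}$ and $\Psi=Dv$. For
$y\in V$ choose a maximum point of $v-y\cdot x$ over $F$. Comparison with
$x=0$ shows that $8wu_{j}\geq1$ at this point, so it is interior to $F$
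and belongs to $E$. Nothing else changes.
\end{remark}

\end{document}
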